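\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Master equations with arbitrary memory]{Harnack inequalities and H\"older estimates\\ for master equations with arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equations $\phi(\partial_t+L)u=0$, where $\phi$ is any Bernstein function and $L$ is a diffusion operator, for instance a divergence form operator with measurable coefficients. We prove that the scale invariant parabolic Harnack inequality holds if and only if it holds for the scalar equation $\phi(\partial_t)g=0$. For complete Bernstein functions this means that the potential density is doubling. For Bernstein functions of positive order it is an explicit condition on the L\'evy measure. For every $\phi$, bounded solutions are H\"older continuous in space with the exponent of the local equation, and this exponent is optimal. No extension problem is used.
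\end{abstract}

\maketitle

\section{Introduction}

This paper is about interior regularity for the master equation
\begin{equation}\label{eq:main}
\phi(H)u\equiv\phi(\partial_t+L)u=0.
\end{equation}
Here $L$ is an elliptic operator in $\Omega$ and $\phi$ is a nonconstant Bernstein function, that is,
$$\phi(z)=\kappa+bz+\int_{(0,\infty)}(1-e^{-z\tau})\,\mu(d\tau),\qquad \kappa,b\ge0,\quad\mu\ge0,\quad\int\min(1,\tau)\,\mu(d\tau)<\infty.$$
If $L$ has a heat kernel $W_\tau(x,z)$ then
$$\phi(H)u=\kappa u+bHu+\int_{(0,\infty)}\Big(u(t,x)-\int_\Omega W_\tau(x,z)u(t-\tau,z)\,dz\Big)\mu(d\tau).$$
This operator governs a continuous time random walk whose waiting times are distributed according to $\mu$ and whose jumps are the displacements of the diffusion during those times. The memory $\mu$ may be tempered, truncated or singular.

For $\phi(z)=z^s$ and $L$ in divergence form, Biswas, De Le\'on-Contreras and Stinga proved a Harnack inequality and a H\"older estimate \cite[Theorem 1.4]{BDS}. We determine exactly for which $\phi$ their Harnack inequality holds, and we find the best spatial H\"older exponent.

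Let $\Omega$ be an open subset of $\R^n$, or any metric space with distance $|x-y|$. Fix a ball $B_{2R}=B_{2R}(x_0)\subset\Omega$ and put $\ell=R^2$. A \emph{cylinder} is a set $Q=(t_0,t_0+r^2)\times B_{2r}$ with $r\le R$ and $B_{2r}\subset B_{2R}$. When $t_0=0$ we write
$$Q^-=(\tfrac14r^2,\tfrac12r^2)\times B_r,\quad Q^+=(\tfrac34r^2,r^2)\times B_r,\quad Q'=(\tfrac12r^2,r^2)\times B_r,\quad Q^*=(\tfrac18r^2,r^2)\times B_{3r/2},$$
and in general we translate these sets in time.

The operator $L$ may depend on $t$. It enters through its evolution operators $W(t,t')$, $t'\le t$, and through the local solutions of $Hv=0$, which we call \emph{caloric}. Caloric functions are continuous, form a vector space on each cylinder, and restrict to smaller cylinders. We set $e^{-\tau H}u(t,\cdot)=W(t,t-\tau)u(t-\tau,\cdot)$ and work in either of two settings.
\begin{enumerate}
\item[(B)] The $W(t,t')$ are jointly Borel sub-Markov kernels, $E$ is the space of bounded Borel functions on $\Omega$, and $u$ is a bounded Borel function on $\R\times\Omega$.
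\item[(S)] $L$ is as in (1) below, the $W(t,t')$ are a strongly continuous family of positivity preserving contractions of $E=L^2(\Omega)$, and $u\in L^2(\R\times\Omega)$. Identities hold a.e., and suprema and infima are essential.
\end{enumerate}
We assume that, for some $C_0\ge1$ and every cylinder $Q$, the following hold.
\begin{enumerate}
\item[(L1)] If $f\in E$ and $Q\subset\{t>t'\}$, then $W(t,t')f(x)$ is caloric in $Q$.
\item[(L2)] If $v\ge0$ is caloric in $Q$, then $v(t,x)\le C_0v(t',x')$ for all $(t,x),(t',x')\in Q^*$ with $t'-t\ge r^2/8$.
\item[(L3)] There is a caloric function $h$ in $Q$ with $1\le h\le C_0$.
\end{enumerate}
These are classical properties of the following operators, when $B_{2R}\subset\subset\Omega$.
\begin{enumerate}[(1)]
\item $L=-\partial_i(a^{ij}(t,x)\partial_j)+c(t,x)\geq0$ in $\Omega\subseteq\R^n$, with Dirichlet or Neumann conditions, where $a^{ij}$ is measurable with ellipticity constant $\Lambda$ and $c$ is locally bounded \cite{Moser,AS}. Here $C_0$ depends on $n$, $\Lambda$ and $\ell\|c\|_{L^\infty(\R\times B_{2R})}$. This class contains the operators of \cite[Theorem 1.4]{BDS}.
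\item $L=-a^{ij}(t,x)\partial_{ij}$ in $\R^n$, with continuous uniformly elliptic coefficients \cite{KS,StV}. Here $C_0$ does not depend on their modulus of continuity.
\item Laplacians on complete manifolds with volume doubling and the Poincar\'e inequality, and sub-Laplacians on Carnot groups \cite{Sturm}.
\end{enumerate}
Solutions of \eqref{eq:main} are defined in Section \ref{sec:def}. They include the weak solutions of \cite{BDS}.

Let $\cG$ be the set of smooth $g:\R\to[0,\infty)$, with $g$ and $g'$ bounded, that vanish near $-\infty$ and satisfy
$$\phi(\partial_t)g(t)\equiv\kappa g(t)+bg'(t)+\int(g(t)-g(t-\tau))\,\mu(d\tau)=0\quad\hbox{for }t>0.$$
The \emph{scalar Harnack inequality} is the following condition, which involves only $\phi$ and $\ell$:
\begin{equation}\tag{H}\label{H}
g(a)\le A\,g(2a)\quad\hbox{for all }g\in\cG\hbox{ and }0<a\le\ell/2.
\end{equation}

\begin{thm}[Parabolic Harnack inequality]\label{thm:harnack}
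Let $\phi$ be any nonconstant Bernstein function.
\begin{enumerate}[$(a)$]
\item If \eqref{H} holds, there is $C=C(A,C_0)$ such that every solution $u$ of \eqref{eq:main} in a cylinder $Q$, with $u\ge0$ in $(-\infty,t_0+r^2)\times\Omega$, satisfies
\begin{equation}\label{eq:PHI}
\sup_{Q^-}u\le C\inf_{Q^+}u.
\end{equation}
\item Conversely, in setting {\rm(B)}, suppose that $t\mapsto W(t,t')1(x_0)$ is positive and nonincreasing for every $t'$. If \eqref{eq:PHI} holds for all such $Q$ and $u$, then \eqref{H} holds with $A=C^2$.
\end{enumerate}
\end{thm}

The hypothesis in $(b)$ holds when $W(t,t')1=1$. It also holds in (1) when $c\geq0$ and $L$ does not depend on $t$.

Condition \eqref{H} can be made explicit in the two main classes of Bernstein functions. Let $U$ be the \emph{potential measure}, the measure on $[0,\infty)$ with Laplace transform $1/\phi$. One calls $\phi$ \emph{complete} if $\mu$ has a completely monotone density. In that case $U$ has a positive, completely monotone density $\omega$ on $(0,\infty)$ \cite[Theorem 7.3]{SSV}. We say that $\phi$ has \emph{positive order} $\delta>0$ if $z\phi'(z)\ge\delta\phi(z)$ for $z\ge1/\ell$. Put
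$$\Phi(t)=1/\phi(1/t),\qquad w(t)=\Phi(t)/t.$$

\begin{thm}[Explicit criteria]\label{thm:criteria}\
\begin{enumerate}[$(a)$]
\item If $\phi$ is complete, then \eqref{H} holds if and only if, for some $K$,
\begin{equation}\label{eq:doubling}
\omega(t)\le K\omega(2t)\quad\hbox{for }0<t\le\ell/2.
\end{equation}
\item If $\phi$ has positive order $\delta$, with $\mu$ otherwise arbitrary, then \eqref{H} holds if and only if, for some $K$,
\begin{equation}\label{eq:kato}
\int_{(t-a,t)}w(t-\sigma)\,\mu(d\sigma)\le Kw(a)\,\mu\big((t-a,t+a)\big)\quad\hbox{for }0<a<t,\ a\le\ell/2.
\end{equation}
\end{enumerate}
Each of $A$ and $K$ is controlled by the other, and in $(b)$ also by $\delta$.
\end{thm}

\begin{rem}\label{rem:examples}
The following consequences are checked in Section \ref{sec:examples}. The Harnack inequality holds:
\begin{enumerate}[(i)]
\item for $z^s$, uniformly in $0<s\le1$, and for $\log(1+z)$;
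\item whenever $\phi$ has positive order and $\mu$ has a density comparable to a nonincreasing one;
\item for every $\mu$ when $b>0$, with a constant depending on $\ell$.
\end{enumerate}
It fails, however small $R$ is:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item whenever $\phi$ has positive order, $b=0$ and $\mu$ has an atom, as for $z^s+1-e^{-z}$, $s<1$;
\item for some unbounded complete Bernstein function with $\phi(0)=0$.
\end{enumerate}
\end{rem}

H\"older estimates do not require \eqref{H}.

\begin{thm}[H\"older estimates]\label{thm:holder}
Let $0<\alpha\le1$, and suppose that caloric functions satisfy
\begin{equation}\label{eq:localholder}
[v]_{C^{\alpha/2,\alpha}_{t,x}(Q')}\le C_1r^{-\alpha}\sup_Q|v|
\end{equation}
in every cylinder. Let $u$ be a solution of \eqref{eq:main} in a cylinder $Q$.
\begin{enumerate}[$(a)$]
\item In setting {\rm(B)}, for every $\phi$ and every $t\in(t_0+r^2/2,t_0+r^2)$,
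$$[u(t,\cdot)]_{C^\alpha(B_r)}\le C_1r^{-\alpha}\sup_{\R\times\Omega}|u|.$$
\item If $\phi$ is complete then
$$\sup_{Q'}|u|+r^\alpha[u]_{C^{\alpha/2,\alpha}_{t,x}(Q')}\le CN,$$
where $N=\sup|u|$ in setting {\rm(B)} and $N=r^{-1-n/2}\|u\|_{L^2(\R\times\Omega)}$ in setting {\rm(S)}. The constant $C$ is independent of $\phi$, $r$ and $u$.
\item The exponent is optimal for every $\phi$. Let $\mathcal L$ be the class of operators $(1)$ with $\Omega=\R^n$, $c=0$ and a given $\Lambda$. Suppose that the estimate in $(a)$ holds for $r=1$ with an exponent $\beta\le1$ and a constant uniform over $\mathcal L$. Then the bounded caloric functions of all $L\in\mathcal L$ satisfy a uniform interior $C^{\beta'}$ estimate in $x$, for every $\beta'<\beta$.
\end{enumerate}
\end{thm}

Regularity in time fails for general $\phi$. If $\phi(z)=1-e^{-z}$ and $L=-\Delta$, every bounded, left continuous, $1$-periodic function of $t$ is a solution.

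All these estimates rest on a lifting of $u$ to caloric functions of the same variables. Fix $0\le\eta\in C_c^\infty(0,1)$ with integral one. For $0<\ep<1$ put $\eta_\ep=\ep^{-1}\eta(\cdot/\ep)$, $U_\ep=\eta_\ep*U$ and
$$u_\ep=\int_0^\infty\eta_\ep(\tau)\,e^{-\tau H}u\,d\tau.$$
For $a\in\R$ define a nonnegative measure on $[0,\infty)$ by
\begin{equation}\label{eq:O}
O_a^\ep=bU_\ep(a)\delta_0+o_a^\ep(\tau)\,d\tau,\qquad o_a^\ep(\tau)=\eta_\ep(a+\tau)+\int_{(\tau,\infty)}U_\ep(a+\tau-\sigma)\,\mu(d\sigma).
\end{equation}
It is the law of the overshoot above the level $a$ of the subordinator with exponent $\phi$ and initial law $\eta_\ep$; see \cite[Chapter III]{Bertoin}.

\begin{thm}[Caloric lifting]\label{thm:lift}
The measures $O^\ep_a$ have mass at most one. If $u$ solves \eqref{eq:main} in a cylinder $Q$ and $T\in\R$, then
$$V^T(t,x)=\int_{[0,\infty)}e^{-\tau H}u(t,x)\,O^\ep_{T-t}(d\tau)$$
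is caloric in $Q$. Moreover, $V^T(t,\cdot)=W(t,T)u_\ep(T,\cdot)$ for $t\ge T$. In particular $V^T(T,\cdot)=u_\ep(T,\cdot)$.
\end{thm}

The earlier parabolic results closest to ours concern $\phi(z)=z^s$, and they use the extension problem of Nystr\"om--Sande \cite{NS} and Stinga--Torrea \cite{ST}. Besides \cite{ST} and \cite{BDS}, Harnack inequalities were proved by Banerjee, Garofalo, Munive and Nhieu for subelliptic $L$ \cite{BGMN}, and by Litsg{\aa}rd and Nystr\"om for time dependent nonsymmetric coefficients \cite{LN}. The scalar inequality for $z^s$ is due to Zacher \cite{Z} and to Bucur and Ferrari \cite{BF}. Theorem \ref{thm:harnack} depends on the coupling of jumps and waiting times: for the uncoupled equation $\partial_t^su=\Delta u$ the Harnack inequality fails when $n\ge2$ \cite{DKSZ}. Elliptic Harnack inequalities for classes of operators $\phi(-\Delta)$ can be found in \cite{KM}. Stopping a subordinator when it passes the exit time of a diffusion is a familiar idea in the theory of subordinate killed processes \cite{SV}, and it motivates Theorem \ref{thm:lift}. Condition \eqref{eq:kato} is a one-sided analogue of the relative Kato condition of Bogdan and Sztonyk for stable operators \cite{BS}.

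If $\phi$ is neither complete nor of positive order, our criterion \eqref{H} is still exact, but we do not reduce it to an explicit condition on $\mu$. We do not treat boundary Harnack inequalities, nor the general kernels of Caffarelli and Silvestre \cite{CS}.

Section \ref{sec:def} defines solutions and Section \ref{sec:lift} proves Theorem \ref{thm:lift}. Theorems \ref{thm:harnack}, \ref{thm:criteria} and \ref{thm:holder} are proved in Sections \ref{sec:harnack}, \ref{sec:criteria} and \ref{sec:holder}.

\section{Notation and definition of solution}\label{sec:def}

Write $\bar\mu(t)=\mu((t,\infty))$ and $m(d\tau)=b\delta_0+\tau\mu(d\tau)$. Abbreviate $U(t)=U([0,t])$ and $m(t)=m([0,t])$. The function $\Phi$ is increasing and $w$ is nonincreasing. We use the standard bounds
\begin{equation}\label{eq:basic}
U([y,y+t])\le U(t),\qquad c\,\Phi(t)\le U(t)\le e\,\Phi(t),\qquad m(t)+t\bar\mu(t)=b+\int_0^t\bar\mu\le\frac2{w(t)},
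\end{equation}
where $c>0$ is absolute. For the first two see \cite[Chapter III]{Bertoin}. The last follows from $1-e^{-y}\ge\frac12\min(1,y)$. In particular $U_\ep$ and its derivatives are bounded, and $U_\ep\le C/\ep$. The Laplace transforms of $m$ and of $b\delta_0+(\kappa+\bar\mu)\,dt$ are $\phi'(z)$ and $\phi(z)/z$. Taking Laplace transforms therefore gives
\begin{equation}\label{eq:identities}
\phi(\partial_t)U_\ep=\eta_\ep,\qquad bU_\ep(a)+\big(U_\ep*(\kappa+\bar\mu)\big)(a)=\int_{-\infty}^a\eta_\ep,\qquad t\,U(dt)=U*U*m.
\end{equation}

For smooth $\chi$ with $\chi,\chi'$ bounded, put
$$\phi(-\partial_t)\chi(t)=\kappa\chi(t)-b\chi'(t)+\int(\chi(t)-\chi(t+\sigma))\,\mu(d\sigma),$$
$$k_\chi(t,\tau)=\phi(-\partial_t)\chi(t-\tau)+\int_{(\tau,\infty)}\chi(t-\tau+\sigma)\,\mu(d\sigma).$$
Let $g\in C^1(\R)$ with $g,g'$ bounded. Suppose that $\chi$ has compact support or that $g$ vanishes near $-\infty$. For each $\sigma>0$,
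$$\int_{-\infty}^t\chi(t')\big(g(t')-g(t'-\sigma)\big)dt'=\int_{-\infty}^tg(t')\big[\chi(t')-\chi(t'+\sigma)+\chi(t'+\sigma)1_{\{\sigma>t-t'\}}\big]dt'.$$
Integrating in $\mu(d\sigma)$, and integrating the term $b\chi g'$ by parts, we get
\begin{equation}\label{eq:parts}
\int_{-\infty}^t\chi\,\phi(\partial_t)g\,dt'=b\chi(t)g(t)+\int_0^\infty k_\chi(t,\tau)g(t-\tau)\,d\tau.
\end{equation}
Accordingly, we define
$$\cV_\chi u(t,x)=b\chi(t)u(t,x)+\int_0^\infty k_\chi(t,\tau)\,e^{-\tau H}u(t,x)\,d\tau.$$
If $\chi\in C_c^\infty(\R)$, then $\phi(-\partial_t)\chi\in L^1\cap L^\infty$ and $\sup_t\int|k_\chi(t,\tau)|\,d\tau<\infty$. Also, for every bounded interval $I$ and every $t'$,
\begin{equation}\label{eq:schur}
\int_{I\cap(t',\infty)}|k_\chi(t,t-t')|\,dt\le|I|\,\|\phi(-\partial_t)\chi\|_\infty+\|\chi\|_\infty\int_0^{|I|}\bar\mu.
\end{equation}
So $\cV_\chi$ is bounded for the supremum norm in setting (B). By Schur's test, it is bounded from $L^2(\R\times\Omega)$ to $L^2(I\times\Omega)$ in setting (S).

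\begin{defn}
We call $u$ a \emph{solution} of \eqref{eq:main} in $Q$ if $\cV_\chi u$ is caloric in $Q$ for every $\chi\in C_c^\infty(\R)$. In setting (B) we also require that $e^{-\tau H}u\to u$ pointwise in $Q$ as $\tau\to0$.
\end{defn}

In the examples, the last requirement holds whenever $u$ is continuous in $Q$. For every solution, $u_\ep\to u$ as $\ep\to0$, pointwise in $Q$ in setting (B) and in $L^2$ in setting (S). The next lemma shows that $\cV_\chi u$ is the Duhamel solution of $HV=\chi\,\phi(H)u$. Hence the definition contains the usual ones.

\begin{lem}\label{lem:consistent}
$(a)$ Suppose that $e^{-\tau H}$ is a strongly continuous contraction semigroup on $L^2(\R\times\Omega)$ or on $C_0(\R\times\Omega)$. If $u$ is in the domain of $\phi(H)$, then
$$\cV_\chi u=\int_0^\infty e^{-\tau H}\big(\chi\,\phi(H)u\big)\,d\tau.$$
$(b)$ The weak solutions of $H^su=0$ in $Q$ considered in \cite{BDS} are solutions in setting {\rm(S)}.
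\end{lem}

\begin{proof}
$(a)$ Let $u$ be in the domain of $H$. Then $\tau\mapsto e^{-\tau H}u$ is $C^1$, and the computation \eqref{eq:parts} applies with $e^{-\tau H}u$ in place of $g(t-\tau)$. By Phillips' theorem this domain is a core for $\phi(H)$ \cite[Theorem 13.6]{SSV}. The general case follows by density.

$(b)$ In \cite{BDS}, $L$ is self-adjoint and independent of $t$, and $(1+|\xi|+L)^{s/2}\widehat u\in L^2$, where $\widehat u(\xi)$ is the Fourier transform in $t$. The functional $f=H^su$ vanishes on $C_c^\infty(Q)$. Let $X$ be the space with norm $\|(1+|\xi|+L)^{1/2}\widehat v\|_{L^2}$. Then $1+H:X\to X^*$ is an isomorphism, and multiplication by $e^{-t}\chi$ is bounded on $X$ and on $X^*$.

Spectral truncations $u_j$ of $u$ lie in the domain of $H$ and satisfy $u_j\to u$ in $L^2$ and $H^su_j\to f$ in $X^*$. By $(a)$, $e^{-t}\cV_\chi u_j=(1+H)^{-1}(e^{-t}\chi H^su_j)$. In the limit,
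$$e^{-t}\cV_\chi u=(1+H)^{-1}(e^{-t}\chi f)\in X.$$
Thus $V=\cV_\chi u$ has a locally square integrable gradient in $x$, and $\langle HV,\psi\rangle=\langle f,\chi\psi\rangle=0$ for all $\psi\in C_c^\infty(Q)$.
\end{proof}

\section{Proof of Theorem \ref{thm:lift}}\label{sec:lift}

By Tonelli's theorem and \eqref{eq:identities}, the mass of $O_a^\ep$ is
$$bU_\ep(a)+\int_a^\infty\eta_\ep+(U_\ep*\bar\mu)(a)=1-\kappa\int_{-\infty}^aU_\ep\le1.$$
If $a\le0$ then $O_a^\ep=\eta_\ep(a+\tau)\,d\tau$. This gives the formula for $t\ge T$.

Let $\chi(t)=U_\ep(T-t)$. By \eqref{eq:identities}, $\phi(-\partial_t)\chi=\eta_\ep(T-\cdot)$. Hence
\begin{equation}\label{eq:kernel}
k_\chi(t,\tau)=o^\ep_{T-t}(\tau)\qquad\hbox{and}\qquad V^T=\cV_\chi u.
\end{equation}
Let $t_1=t_0-1$. Split $\chi=\chi_1+\chi_2$, where $\chi_1\in C_c^\infty(\R)$ and $\chi_2=0$ on $[t_1,\infty)$. By definition, $\cV_{\chi_1}u$ is caloric in $Q$. The function
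$$\psi=\phi(-\partial_t)\chi_2=\eta_\ep(T-\cdot)-\phi(-\partial_t)\chi_1$$
is in $L^1\cap L^\infty$ and vanishes on $[t_1,\infty)$. For $t>t_1$ we have $k_{\chi_2}(t,\tau)=\psi(t-\tau)$. Therefore
$$\cV_{\chi_2}u(t,\cdot)=W(t,t_1)f,\qquad f=\int_{-\infty}^{t_1}\psi(t')\,W(t_1,t')u(t',\cdot)\,dt'\in E.$$
This is caloric in $Q$ by (L1), and so is $V^T$.\qed

\medskip

In setting (S) we always use the continuous representative of $V^T$ in $Q$. If $T\in(t_0,t_0+r^2)$, it equals $u_\ep(T,\cdot)$ a.e.\ in $B_{2r}$ at time $T$, because $W(t,T)$ is strongly continuous.

We will also need the crude bound
\begin{equation}\label{eq:crude}
\sup_{Q^*}|V^T|\le C_u\,\ep^{-1/2},
\end{equation}
with $C_u$ independent of $T$ and $\ep$. In setting (B) this is clear, since $|V^T|\le\sup|u|$. In setting (S), the right side of \eqref{eq:schur} is $O(1/\ep)$ for the above $\chi$, and $O_a^\ep$ has mass at most one. Schur's test gives $\|V^T\|_{L^2(Q)}\le C\ep^{-1/2}\|u\|_{L^2}$. Then \eqref{eq:crude} follows from Moser's estimate for caloric functions \cite{Moser,AS},
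\begin{equation}\label{eq:moser}
|v(t,x)|\le Cr^{-1-n/2}\|v\|_{L^2((t-r^2/16,t)\times B_{r/4}(x))}.
\end{equation}

\section{Proof of Theorem \ref{thm:harnack}}\label{sec:harnack}

The measures $O^\ep_a$ will be comparable only up to a negative power of $a$. The first lemma shows that such a loss does no harm. Its proof is a growth lemma iteration in the spirit of \cite{KS}.

\begin{lem}\label{lem:removable}
Let $v$ be caloric in a cylinder $Q\supset[T-\rho^2,T]\times B_\rho(x)$, and let $\gamma\ge0$. Then
$$|v(T,x)|\le C(\gamma,C_0)\sup_{(T-\rho^2,T)\times B_\rho(x)}\Big(\frac{T-t}{\rho^2}\Big)^\gamma|v(t,y)|.$$
\end{lem}

\begin{proof}
Normalize so that $T=0$, $\rho=1$ and $|v|\le|t|^{-\gamma}$. Put $z=v/h$, with $h$ from (L3), and $\theta=1-C_0^{-2}$. Fix an integer $J\geq1$ with $\theta^J4^\gamma\le\frac12$. For $k\geq0$ set
$$\beta=\frac1{24J},\qquad t_k=-\beta^24^{-k},\qquad d_k=3\beta2^{-k},$$
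$$M_k(d)=\sup\{z(t,y):-2\beta^2\le t\le t_k,\ |y-x|\le d\}.$$

Suppose that $d+d_k\le\frac12$ and $S\ge M_k(d)$, and let $M=M_{k+1}(d+d_k)$. Take $t\in(t_k,t_{k+1}]$ and $|y-x|\le d$, and put $\sigma^2=2(t-t_k)$. Then $2\sigma<d_k$ and $t-\sigma^2>-2\beta^2$. So $Mh-v$ is nonnegative and caloric in $(t-\sigma^2,t)\times B_{2\sigma}(y)$. By (L2) and continuity,
$$(Mh-v)(t_k,y)\le C_0(Mh-v)(t,y).$$
Hence $M-S\le C_0^2(M-z(t,y))$, that is, $z(t,y)-S\le\theta(M-S)$. For $t\le t_k$ we have $z(t,y)\le S$. We have shown that
\begin{equation}\label{eq:step}
\big(M_{k+1}(d)-S\big)_+\le\theta\big(M_{k+1}(d+d_k)-S\big)_+.
\end{equation}

Let $r_0=\frac12$ and $r_{k+1}=r_k-J(k+1)d_k$. These radii are positive, because $\sum_kJ(k+1)d_k=12J\beta=\frac12$. Apply \eqref{eq:step} $J(k+1)$ times with $S=M_k(r_k)_+$. This gives
$$M_{k+1}(r_{k+1})_+\le M_k(r_k)_++\theta^{J(k+1)}|t_{k+1}|^{-\gamma}\le M_k(r_k)_++2^{-k-1}\beta^{-2\gamma}.$$
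Since $M_0(r_0)\le\beta^{-2\gamma}$, we get $z(t_k,x)\le2\beta^{-2\gamma}$ for all $k$. So $v(0,x)\le2C_0\beta^{-2\gamma}$. The same argument applies to $-v$.
\end{proof}

\begin{lem}\label{lem:overshoot}
Suppose that \eqref{H} holds with $A\ge2$, and let $\gamma=\log_2A$. Then
$$O_a^\ep\le A\Big(\frac{a'-\ep}{a-\ep}\Big)^\gamma O^\ep_{a'}\qquad\hbox{for }\ep<a\le a'\le\ell.$$
The same inequality holds for the densities $o^\ep_a(\tau)$ at every $\tau>0$.
\end{lem}

\begin{proof}
If $g\in\cG$ then $g(\cdot+y)\in\cG$ for $y\ge0$. Taking $y=2a-a'$ in \eqref{H} gives
\begin{equation}\label{eq:translate}
g(a)\le Ag(a')\quad\hbox{whenever }0<a'-a\le\min(a,\ell/2).
\end{equation}
By iteration, $g(a)\le A(a'/a)^\gamma g(a')$ for $0<a\le a'\le\ell$. By \eqref{eq:identities}, $U_\ep(\ep+\cdot)\in\cG$. This compares the atoms.

For the densities, let $0\le\psi\in C_c^\infty(0,\infty)$ and $\check\psi(t)=\psi(-t)$. Then
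$$g(a):=\int\psi(\tau)o^\ep_a(\tau)\,d\tau=(\eta_\ep*\check\psi+U_\ep*f)(a),\qquad f(y)=1_{\{y>0\}}\int\psi(\sigma-y)\,\mu(d\sigma).$$
Here $f\in L^1$, and $\phi(\partial_t)\check\psi=-f$ on $(0,\infty)$. So $\phi(\partial_t)g=\eta_\ep*(\phi(\partial_t)\check\psi+f)$ vanishes on $(\ep,\infty)$, and $g(\ep+\cdot)\in\cG$. This compares the densities a.e. They are right continuous in $\tau$, so the comparison holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
$(a)$ We may assume $A\ge2$, so that $\gamma\ge1$. Let $(T,x)\in Q^-$ and $(T',x')\in Q^+$. By Theorem \ref{thm:lift}, $V^T$ and $V^{T'}$ are caloric in $Q$. They are nonnegative there, since their values at time $t$ involve $u$ only up to time $t$.

Let $D=(T-r^2/16,T)\times B_{r/4}(x)\subset Q^*$. By (L2), $V^{T'}\le C_0V^{T'}(T',x')$ in $D$. By Lemma \ref{lem:overshoot}, at the points of $D$ with $T-t>2\ep$,
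$$V^T\le A\Big(\frac{2r^2}{T-t}\Big)^\gamma V^{T'}\le AC_0\Big(\frac{2r^2}{T-t}\Big)^\gamma V^{T'}(T',x').$$
At the remaining points of $D$ we use \eqref{eq:crude}. Lemma \ref{lem:removable} with $\rho=r/4$ now yields
$$V^T(T,x)\le C(A,C_0)\,V^{T'}(T',x')+O(\ep^{\gamma-1/2}),$$
uniformly in the two points. Thus $\sup_{Q^-}u_\ep\le C\inf_{Q^+}u_\ep+O(\ep^{1/2})$. Let $\ep\to0$. In setting (S), do so along a sequence for which $u_\ep\to u$ a.e.

$(b)$ Let $g\in\cG$ vanish on $(-\infty,t_*]$, where $t_*<0$. Put $v(t,\cdot)=W(t,t_*)1$. Define $u=gv$ for $t>t_*$ and $u=0$ otherwise. Then $e^{-\tau H}u(t,x)=g(t-\tau)v(t,x)$ for $t>t_*$. By \eqref{eq:parts},
$$\cV_\chi u(t,x)=v(t,x)\int_{-\infty}^t\chi\,\phi(\partial_t)g\,dt'.$$
For $t>0$ this is a constant multiple of $v$. By (L1), $u$ is a solution in every cylinder with $t_0=0$.

Apply \eqref{eq:PHI} with $a=2r^2/5$:
$$g(a)v(a,x_0)\le Cg(2a)v(2a,x_0)\le Cg(2a)v(a,x_0).$$
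So $g(a)\le Cg(2a)$ for $a\le2\ell/5$. Translating as in \eqref{eq:translate}, we get $g(a)\le Cg(3a/2)\le C^2g(2a)$ for $a\le\ell/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:criteria}}\label{sec:criteria}

Suppose that $U$ has a density $\omega$ on $(0,\ell]$, and that either $U(\{0\})=0$ or $\mu$ has a density $\mu(\tau)$. For $0<a\le\ell$ set
$$O_a=b\omega(a)\delta_0+o_a(\tau)\,d\tau,\qquad o_a(\tau)=U(\{0\})\mu(a+\tau)+\int_{(\tau,\tau+a)}\omega(a+\tau-\sigma)\,\mu(d\sigma).$$
By Tonelli's theorem,
\begin{equation}\label{eq:average}
O_a^\ep=\int\eta_\ep(y)\,O_{a-y}\,dy\qquad\hbox{for }\ep<a\le\ell.
\end{equation}

\begin{lem}\label{lem:sufficient}
If $O_a\le AO_{a'}$ whenever $2a\le a'\le\min(3a,\ell)$, then \eqref{H} holds.
\end{lem}

\begin{proof}
Let $g\in\cG$ and $\chi=U_\ep(a-\cdot)$. The left side of \eqref{eq:parts} takes the same value at $t=a$ and at $t=0$. By \eqref{eq:kernel}, this means that
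$$(\eta_\ep*g)(a)=\int g(-\tau)\,O^\ep_a(d\tau).$$
If $2\ep<a\le\ell/2$, then \eqref{eq:average} and the hypothesis give $O^\ep_a\le AO^\ep_{2a}$. Let $\ep\to0$.
\end{proof}

\subsection{Complete Bernstein functions}

Since $U_\ep(\ep+\cdot)\in\cG$ converges to $\omega$ on $(0,\infty)$, \eqref{H} implies \eqref{eq:doubling} with $K=A$.

Conversely, assume \eqref{eq:doubling}. In this subsection constants depend only on $K$. Being completely monotone, $\omega$ and $\mu$ are nonincreasing and log-convex. In particular $\omega(t)\le K\omega(t+\ell/2)$ for $t\ge\ell/2$. So $\omega$ is doubling on $(0,9\ell]$.

We claim that for each $a\le\ell/2$,
\begin{equation}\label{eq:dichotomy}
\hbox{either}\quad U(a)\le Ca\,\omega(3a)\qquad\hbox{or}\qquad\mu(a/2)\le C\mu(3a).
\end{equation}
We use the identity $t\,U(dt)=U*U*m$. If three nonnegative numbers add up to $t$, then one of them is at least $t/3$. If the first two are at most $t/4$, then the third is at least $t/2$. Together with the continuity of $\omega$ and $\mu$, these observations give, for all $t>0$,
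\begin{equation}\label{eq:twosided}
\tfrac12U(t/4)^2\,t\mu(t)\le t\omega(t)\le2\omega(t/3)U(t)m(t)+U(t)^2\,t\mu(t/3).
\end{equation}
Let $t=9a$. Choose $c_1=c_1(K)\le1$ such that $4c_1\omega(t/3)\le\omega(t)$.

Suppose first that $U(t)m(t)\ge c_1t$. Then
$$c_1tU(t)\le U(t)^2m(t)\le\int_{[0,3t]}y\,U(dy)\le\tfrac12c_1tU(t)+\tfrac92t^2\omega(c_1t/2).$$
Hence $U(t)\le Ct\omega(t)$ by doubling. This gives the first alternative.

Suppose now that $U(t)m(t)<c_1t$. Then \eqref{eq:twosided} gives $\omega(9a)\le2U(9a)^2\mu(3a)$. Using its lower bound at $a/2$,
$$\tfrac12U(a/8)^2\mu(a/2)\le\omega(a/2)\le C\omega(9a)\le CU(9a)^2\mu(3a).$$
Since $U(9a)\le72\,U(a/8)$ by \eqref{eq:basic}, the second alternative holds. This proves \eqref{eq:dichotomy}.

Let $2a\le a'\le\min(3a,\ell)$. We have $b\omega(a)\le Cb\omega(a')$, and
$$o_a(\tau)=\int_{[0,a]}\mu(a+\tau-y)\,U(dy)\le\int_{a/2}^a\mu(a+\tau-y)\omega(y)\,dy+U(a)\mu(\tau+a/2).$$
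In the last integral $\omega(y)\le C\omega(y+a'-a)$, so it is at most $Co_{a'}(\tau)$. For the remaining term, observe that
$$o_{a'}(\tau)\ge\tfrac a2\,\omega(3a)\mu(\tau+a/2)\qquad\hbox{and}\qquad o_{a'}(\tau)\ge U(a)\mu(\tau+3a).$$
The first bound suffices under the first alternative in \eqref{eq:dichotomy}. Under the second, log-convexity gives $\mu(\tau+a/2)\le C\mu(\tau+3a)$ for all $\tau\ge0$, and the second bound suffices. Lemma \ref{lem:sufficient} now proves $(a)$.

\subsection{Bernstein functions of positive order}

In this subsection constants may depend on $\delta$. We have $\phi(yz)\ge y^\delta\phi(z)$ for $y\ge1$ and $z\ge1/\ell$. In particular $U(\{0\})=1/\phi(\infty)=0$.

\smallskip\noindent\emph{Step 1: $|\phi(i\xi)|\ge c\,\phi(|\xi|)$ for $|\xi|\ge1/\ell$.}
For $j\ge1$ and $z\ge1/\ell$, \eqref{eq:basic} gives
$$\delta\phi(z)\le z\int e^{-z\tau}m(d\tau)\le z\,m(j/z)+je^{-j}\bar\mu(j/z)\le z\,m(j/z)+2je^{-j}\phi(z).$$
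Fix $j$ with $4je^{-j}\le\delta$, and take $z=j\xi$ with $\xi\ge1/\ell$. We obtain $\xi m(1/\xi)\ge c\,\phi(\xi)$. Next we use $\sin y\ge y/2$ on $[0,1]$, the Cauchy--Schwarz inequality, and $\sin^2y\le2(1-\cos y)$:
$$\operatorname{Im}\phi(i\xi)\ge\tfrac12\xi m(1/\xi)-\int_{\tau>1/\xi}|\sin\xi\tau|\,\mu(d\tau)\ge\tfrac c2\phi(\xi)-2\big(\phi(\xi)\operatorname{Re}\phi(i\xi)\big)^{1/2}.$$
This implies the claim.

\smallskip\noindent\emph{Step 2: a smoothing kernel.}
Fix an integer $k\ge3/\delta$. Given $t\le\ell$ and $M\ge10k$, put $\lambda=M\phi(1/t)$. Since $\lambda+\phi$ is a Bernstein function, $\lambda/(\lambda+\phi)$ is the Laplace transform of a measure $q\ge0$ of mass at most one. Let $p_t=q^{*k}$. Then $U=\lambda^{-1}\sum_{j\ge1}q^{*j}$, so
\begin{equation}\label{eq:resolvent}
U=U^\flat+p_t*U,\qquad U^\flat=\lambda^{-1}\sum_{j=1}^kq^{*j}.
\end{equation}
Differentiating Laplace transforms gives $y\,q^{*j}(dy)=j\lambda^{-1}q^{*(j+1)}*m$. Hence
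\begin{equation}\label{eq:flat}
y\,U^\flat(dy)\le k\lambda^{-1}\,U*m.
\end{equation}
By Step 1, $|\widehat q(\xi)|\le CM(t|\xi|)^{-\delta}$ for $|\xi|\ge1/t$. Thus $p_t$ has a $C^1$ density, and
\begin{equation}\label{eq:smooth}
t\|p_t\|_\infty+t^2\|p_t'\|_\infty\le C_M.
\end{equation}
Finally, $\int e^{-y/t}p_t(dy)=(M/(M+1))^k\ge\frac9{10}$. As the mass of $p_t$ is at most one, this forces $p_t([0,t/2])\ge\frac12$.

\smallskip\noindent\emph{Step 3: $U\ge c\,w(t)\,dt$ on $(0,\ell]$.}
Take $M=10k$. There is $y\in[0,t/2]$ with $p_t(y)\ge1/t$. By \eqref{eq:smooth}, $p_t\ge1/(2t)$ on $[y,y+2d]$, where $d=c_1t$ and $c_1\le\frac14$. With $x=t-y-2d\in[0,t]$ we get
$$(p_t*U)(t)\ge\frac{U([x,x+2d])}{2t}.$$
By Step 2, the restriction $\nu$ of $p_d$ to $[c_2d,d]$ has mass at least $\frac14$ if $c_2$ is small. Let $J=\lceil1/(c_1c_2)\rceil$. Any walk from $0$ with $J$ steps in $[c_2d,d]$ visits $[x,x+d]$. Hence $\sum_{j=0}^J\nu^{*j}([x,x+d])\ge4^{-J}$. By \eqref{eq:resolvent}, $U\ge\nu^{*j}*U$ for each $j$. Therefore
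$$(J+1)\,U([x,x+2d])\ge4^{-J}U(d)\ge c\,\Phi(t).$$
So $(p_t*U)(t)\ge c\,w(t)$. Since $p_t*U$ is continuous and $U\ge p_t*U$, the claimed bound holds near every $t\le\ell$.

\smallskip\noindent\emph{Step 4: \eqref{H} implies \eqref{eq:kato}.}
Let $2\ep<a\le\ell/2$ and $\tau>0$, and assume $A\geq2$. By Lemma \ref{lem:overshoot}, $o_a^\ep(\tau)\le A^2o^\ep_{a'}(\tau)$ for $a\le a'\le3a/2$. Averaging in $a'$ and using \eqref{eq:O},
$$o_a^\ep(\tau)\le\frac{2A^2}a\,U(2a)\,\mu\big((\tau,\tau+2a)\big)\le CA^2w(a)\,\mu\big((\tau,\tau+2a)\big).$$
By Step 3 and Fatou's lemma,
$$\liminf_{\ep\to0}o_a^\ep(\tau)\ge cF_a(\tau),\qquad F_a(\tau):=\int_{(\tau,\tau+a)}w(a+\tau-\sigma)\,\mu(d\sigma).$$
This is \eqref{eq:kato} with $t=\tau+a$.

\smallskip\noindent\emph{Step 5: \eqref{eq:kato} implies \eqref{H}.}
Extend $w$ by zero to $(-\infty,0]$. For $t\le\ell$, use \eqref{eq:kato} with $a=t/2$, and then \eqref{eq:basic}:
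$$(w*m)(t)\le w(t/2)m(t/2)+Kt\,w(t/2)\bar\mu(t/2)\le4(1+K).$$
Let $\Theta=\sup_{(0,\ell]}U_\ep/w$, which is finite. If $t<2\ep$, then $U_\ep(t)\le CU(t)/\ep\le Cw(t)$. If $2\ep\le t\le\ell$, then \eqref{eq:resolvent}, \eqref{eq:flat} and \eqref{eq:smooth} give
$$U_\ep(t)\le\frac{2k}{\lambda t}(U_\ep*m)(t)+\|p_t\|_\infty U(t)\le\Big(\frac{8k(1+K)}M\,\Theta+eC_M\Big)w(t).$$
The choice $M=16k(1+K)$ shows that $\Theta\le C(K)$, uniformly in $\ep$. Together with Step 3, this shows that $U$ has a density with $cw\le\omega\le Cw$ on $(0,\ell]$. In particular $o_a$ is comparable to $F_a$.

If $2a\le a'\le\min(3a,\ell)$, then $w(a)\le3w(a')$. By \eqref{eq:kato} and the monotonicity of $w$,
$$F_a(\tau)\le3Kw(a')\,\mu\big((\tau,\tau+a')\big)\le3KF_{a'}(\tau).$$
So $O_a\le CO_{a'}$, and Lemma \ref{lem:sufficient} proves $(b)$.\qed

\subsection{The examples of Remark \ref{rem:examples}}\label{sec:examples}

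(i) For $z^s$ we have $\omega(t)=t^{s-1}/\Gamma(s)$, so $K=2$ works. For $\log(1+z)$, the function $te^t\omega(t)=\int_0^\infty t^\sigma\Gamma(\sigma)^{-1}d\sigma$ is increasing, and $\omega$ decreases to $1$. So $\omega$ is doubling on $(0,\infty)$.

(ii) It suffices to check \eqref{eq:kato} for a nonincreasing density. Where $t-\sigma\ge a/2$ we have $w(t-\sigma)\le2w(a)$. The rest of the integral is at most
$$\mu(t-a/2)\int_0^aw\le\frac2a\,\mu\big((t-a,t-a/2)\big)\frac{\Phi(a)}\delta.$$

(iii) If $b>0$, then $w(\ell)\le w\le1/b$ on $(0,\ell]$. Also $z\phi'(z)\ge bz\ge b\,w(\ell)\phi(z)$ for $z\ge1/\ell$.

(iv) If $b=0$ then $w(0+)=\infty$. So \eqref{eq:kato} fails as $t$ decreases to the position of the atom.

(v) Let $\lambda_j=e^{j^2}$ and $1/\phi(z)=1/z+\sum_{j\ge1}j^{-2}\lambda_j/(z+\lambda_j)$. This is a Stieltjes function, so $\phi$ is complete, and $\omega(t)=1+\sum_jj^{-2}\lambda_je^{-\lambda_jt}$. At $t=j/\lambda_j$ we have $\omega(t)\ge j^{-2}\lambda_je^{-j}$, while $\omega(2t)\le C\lambda_je^{-2j}$. So \eqref{eq:doubling} fails.

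\section{Proof of Theorem \ref{thm:holder}}\label{sec:holder}

For regularity in time we need to know how $O_a$ depends on $a$. When $\phi$ is complete, $O_a$ is defined and \eqref{eq:average} holds with no upper restriction on $a$.

\begin{lem}\label{lem:lipschitz}
Let $\phi$ be complete and $0<a\le r^2$. There is a measure $\nu$ of mass at most $Cr^2/a^2$, with $C$ absolute, such that
$$|O_\sigma-O_{\sigma'}|\le|\sigma-\sigma'|\,\nu\qquad\hbox{for }\sigma,\sigma'\in[a,r^2].$$
\end{lem}

\begin{proof}
For $\sigma\in[a,r^2]$ write
$$o_\sigma(\tau)=\int_{[0,a/2]}\mu(\sigma+\tau-y)\,U(dy)+\int_0^{\sigma-a/2}\omega(\sigma-y)\mu(\tau+y)\,dy.$$
The functions $\mu$, $|\mu'|$ and $|\omega'|$ are nonincreasing. Differentiating in $\sigma$, we see that we may take
$$\nu=b|\omega'(\tfrac a2)|\delta_0+\Big(U(\tfrac a2)|\mu'(\tau+\tfrac a2)|+\omega(\tfrac a2)\mu(\tau+\tfrac a2)+|\omega'(\tfrac a2)|\int_0^{r^2}\mu(\tau+y)\,dy\Big)d\tau.$$
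Its mass is
$$U(\tfrac a2)\mu(\tfrac a2)+\omega(\tfrac a2)\bar\mu(\tfrac a2)+|\omega'(\tfrac a2)|\Big(b+\int_0^{r^2}\bar\mu\Big).$$
By monotonicity, $t\mu(t)\le2\bar\mu(t/2)$, $t\omega(t)\le U(t)$ and $t^2|\omega'(t)|\le4U(t)$. By \eqref{eq:basic}, the mass is therefore at most $C/a+Cr^2\Phi(a)/(a^2\Phi(r^2))\le Cr^2/a^2$.
\end{proof}

In particular $O_a$ is continuous in total variation. By \eqref{eq:average}, it has mass at most one.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We take $t_0=0$.

$(a)$ The function $V^T$ is caloric in $Q$, and $|V^T|\le\sup|u|$. Apply \eqref{eq:localholder} to it at time $T$, where it equals $u_\ep(T,\cdot)$. Then let $\ep\to0$.

$(b)$ Let $r^2/2<T\le T'<r^2$. Fix $(t,y)\in Q^*$ with $a:=T-t\ge2\ep$. Let $\nu$ be the measure given by Lemma \ref{lem:lipschitz} for the interval $[a/2,r^2]$. By \eqref{eq:average}, in $(0,t]\times\Omega$,
$$|V^T|\le\int e^{-\tau H}|u|\,(O_{a/2}+r^2\nu)(d\tau),\qquad|V^{T'}-V^T|\le(T'-T)\int e^{-\tau H}|u|\,\nu(d\tau).$$
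In setting (B) take suprema. In setting (S) use Minkowski's inequality in $L^2$ and then \eqref{eq:moser}. In both cases,
$$|V^T(t,y)|\le CN\Big(\frac{r^2}{T-t}\Big)^2,\qquad|(V^{T'}-V^T)(t,y)|\le CN\,\frac{T'-T}{r^2}\Big(\frac{r^2}{T-t}\Big)^2.$$
For $T-t<2\ep$ we use \eqref{eq:crude} instead.

Now apply Lemma \ref{lem:removable}, with $\gamma=2$ and $\rho=r/4$, at the points of $(r^2/4,T]\times B_{5r/4}$. On this set we obtain
\begin{equation}\label{eq:twobounds}
|V^T|\le CN+O(\ep^{3/2}),\qquad|V^{T'}-V^T|\le CN\,\frac{T'-T}{r^2}+O(\ep^{3/2}).
\end{equation}
The first bound gives $\sup_{Q'}|u|\le CN$. It therefore suffices to estimate the oscillation of $u$ between points $(T,x),(T',x')\in Q'$ with $0\le T'-T<r^2/128$ and $|x-x'|<r/8$. We have
$$|V^{T'}(T',x')-V^T(T,x)|\le|V^{T'}(T',x')-V^{T'}(T,x)|+|(V^{T'}-V^T)(T,x)|.$$
For the first term, apply \eqref{eq:localholder} in $(T'-r^2/64,T')\times B_{r/4}(x')$, together with the first bound in \eqref{eq:twobounds} for $V^{T'}$. For the second term, use the second bound in \eqref{eq:twobounds}. Since $\alpha\le1$, this gives
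$$|u_\ep(T',x')-u_\ep(T,x)|\le CNr^{-\alpha}\big(|T'-T|^{1/2}+|x'-x|\big)^\alpha+O(\ep^{3/2}).$$
Let $\ep\to0$.

$(c)$ Since $\phi$ is nonconstant, $U$ has unbounded support. Fix $\ep$, and choose $d\ge\ep$ with $U_\ep(d+3/4)>0$. Then $g=U_\ep(d+\cdot)\in\cG$. As in the proof of Theorem \ref{thm:harnack}$(b)$, $g(t)W(t,-d)f$ is a solution for $t>0$, for every bounded $f$. The hypothesis gives $[W(3/4,-d)f]_{C^\beta(B_1)}\le C\sup|f|$. The class $\mathcal L$ is invariant under translations and parabolic dilations. So, for all $T,\sigma,x,y$,
\begin{equation}\label{eq:cauchy}
|W(T,T-\sigma^2)f(x)-W(T,T-\sigma^2)f(y)|\le C\Big(\frac{|x-y|}\sigma\Big)^\beta\sup|f|.
\end{equation}

Let $v$ be caloric with $|v|\le1$ in $Q=(0,1)\times B_2$, and let $(T,x),(T,y)\in Q'$. For $\sigma<\frac12$ put $f=v(T-\sigma^2,\cdot)1_{B_2}$. The function $z=v-W(\cdot,T-\sigma^2)f$ has zero trace on $\{T-\sigma^2\}\times B_2$. Extended by zero to earlier times, it is a weak solution of $Hz=0$ in $Q$, with $|z|\le2$. Lemma \ref{lem:removable} gives $|z(T,\cdot)|\le C_\gamma\sigma^{2\gamma}$ in $B_1$, for every $\gamma$. Together with \eqref{eq:cauchy},
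$$|v(T,x)-v(T,y)|\le C\Big(\frac{|x-y|}\sigma\Big)^\beta+C_\gamma\sigma^{2\gamma}.$$
For small $|x-y|$, take $\sigma=|x-y|^{1-\beta'/\beta}$ and $\gamma$ large.
\end{proof}

\end{document}
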